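\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\err}{\operatorname{err}}
\newcommand{\poly}{\operatorname{poly}}

\title{Vizing's Theorem in a Constant Number of MapReduce Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Vizing's theorem, every simple graph of maximum degree $\Delta$ has an edge colouring with $\Delta+1$ colours. The published constant-round MapReduce algorithms use $(1+o(1))\Delta$ colours, and the published parallel algorithms that meet Vizing's bound take polynomially many rounds. We give a randomized MapReduce algorithm that finds a $(\Delta+1)$-edge colouring of any simple graph with $n$ vertices and $m$ edges in $O(1)$ rounds. It uses $\tO(n)$ space per machine, $\tO(m+n)$ space in total, and polynomial local time. The algorithm rests on two techniques. The first splits a regular graph, in a constant number of rounds, into sparse parts that are exactly regular and almost random. The second lets a single machine colour such a part without an extra colour.
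\end{abstract}

\section{Introduction}
\label{sec:intro}

An edge colouring partitions the edges of a graph into matchings. It is the basic model for scheduling pairwise interactions, such as transfers between the nodes of a network. A graph of maximum degree $\Delta$ needs at least $\Delta$ colours. Vizing~\cite{V64} proved that $\Delta+1$ colours suffice for simple graphs, and Holyer~\cite{H81} proved that it is NP-hard to decide between the two values. So $\Delta+1$ is the natural target in any model of efficient computation.

In the MapReduce model~\cite{KSV10}, the edges are spread over many machines, and the aim is to finish in a constant number of communication rounds. Harvey, Liaw and Liu~\cite{HLL18} gave constant-round algorithms for vertex colouring and for edge colouring, each with $(1+o(1))\Delta$ colours. For vertex colouring, the bound was soon brought down to $\Delta+1$~\cite{ACK19,CFGUZ19}. For edge colouring, the best published constant-round bound that we know is $\Delta+\tO(\Delta^{3/4})$~\cite{BDHKS19}.

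There is a reason for this difference. A partial $(\Delta+1)$-vertex colouring can always be extended greedily. A partial $(\Delta+1)$-edge colouring cannot. Vizing's proof extends it by recolouring a fan and an alternating path, and these recolourings interfere with one another when many are attempted at once.

\subsection{Techniques and Contributions}

We show that Vizing's bound can be met in a constant number of rounds.

\begin{theorem}
\label{thm:main}
There is a randomized MapReduce algorithm that, given a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, finds a proper $(\Delta+1)$-edge colouring in $O(1)$ rounds with high probability. It uses $O(1+m/n)$ machines, each with $\tO(n)$ space and polynomial running time.
\end{theorem}

The number of rounds is an absolute constant, and there is no restriction on $\Delta$. Figure~\ref{fig:table} compares the theorem with earlier results. The power of $\log n$ hidden in the space bound is very large, and we have not tried to reduce it. We do not obtain a result for machines with strongly sublinear space.

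As in~\cite{HLL18}, we partition the edges at random and colour each part on one machine with its own palette. Done directly, this wastes colours in two ways. The degrees in a part fluctuate around their mean, and Vizing's theorem charges one extra colour for each part. There are $\Delta/\operatorname{polylog}n$ parts, and we can afford only one extra colour in total.

Our first technique, \emph{exact splitting}, removes the fluctuations (Section~\ref{sec:split}). We index the parts by a hypercube, and give each pair of adjacent parts a small pool of edges to share. The difficulty is to decide in advance how many edges each vertex takes from each pool, so that the pools can then be divided independently. Rounding a fractional plan vertex by vertex fails, because the errors accumulate behind sparse cuts. We round it in the coordinates of a sampled spanning forest instead, and the resulting error is small across every cut.

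Our second technique, a \emph{balanced absorber}, removes the extra colour (Sections~\ref{sec:factor} and~\ref{sec:guide}). A machine sets aside a regular bipartite subgraph of its part. It removes random perfect matchings from the rest until the degree is small. It then uses the bipartite subgraph to absorb the remaining edges, and finishes with K\H{o}nig's theorem. Each vertex may miss only one colour overall, so the bipartition must be balanced far more accurately than a uniformly random one. We prove that it suffices to separate the ends of each edge of a sampled perfect matching at random.

The absorber needs a little slack in the odd-set constraints of the matching polytope. In a simple graph, the only sets without slack are nearly isolated near-cliques. We colour these separately, with the same two techniques (Section~\ref{sec:colouring}).

\begin{figure}[t]
\centering\small
\begin{tabular}{l|l|l|l}
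\textbf{Colours} & \textbf{MapReduce rounds} & \textbf{Space per machine} & \textbf{Reference}\\\hline
$(1+o(1))\Delta$ & $O(1)$ & $O(n^{1+\mu})$ & \cite{HLL18}\\
$\Delta+\tO(\Delta^{3/4})$ & $O(1)$ & $O(n)$ & \cite{BDHKS19}\\
$\Delta+1$ & $O(\Delta^4\log^4 n)$ & $O(n^{\mu})$ & \cite{EK26}, by simulation\\
$\Delta+1$ & polynomial, sublinear in $n$ & $O(n^{\mu})$ & \cite{GHY26}, by simulation\\\hline
$\Delta+1$ & $O(1)$ & $\tO(n)$ & Theorem~\ref{thm:main}
\end{tabular}
\caption{Edge colouring of simple graphs. Here $\mu>0$ is any constant. The third and fourth rows simulate PRAM algorithms and may use superlinear total space.}
\label{fig:table}
\end{figure}

\subsection{Related work}

Sequentially, a $(\Delta+1)$-edge colouring can be found in polynomial time~\cite{MG92}, and even in near-linear time~\cite{ABBCSZ25}. Karloff and Shmoys~\cite{KS87} gave a PRAM algorithm of depth $\poly(\Delta,\log n)$. It has recently been improved by Elkin and Khuzman~\cite{EK26} and by Fineman and Mohammadi~\cite{FM26}, and Giliberti, Hajiaghayi and Yun~\cite{GHY26} obtain square-root depth. In the distributed setting, Bernshteyn~\cite{B22} uses $\poly(\Delta,\log n)$ rounds. We use Vizing's recolouring argument only when the whole graph fits on one machine.

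Our method is closer to work on $1$-factorizations of regular graphs. The plan of covering all non-bipartite edges by perfect matchings, and then applying K\H{o}nig's theorem, appears in Perkovi\'c and Reed~\cite{PR97} for very dense graphs. Ferber and Jain~\cite{FJ20} show that, in a spectral expander, a reserved regular bipartite subgraph can absorb an arbitrary sparse regular graph. We take this idea from them. What is new here is an absorber that needs no expansion, and that can be found inside a sparse sample.

Several smaller ingredients are also known. Goel, Kapralov and Khanna~\cite{GKK10} find perfect matchings in samples of regular bipartite graphs. Our samples are analyzed as in spectral sparsification~\cite{SS11}, and we use R\"acke's oblivious routing~\cite{R08} to prove concentration bounds. Averaging along the dimensions of a hypercube is a standard load-balancing method~\cite{C89}. We detect near-cliques by sampling, in the manner of~\cite{ACK19}.

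\subsection{The MapReduce Model}

We work in the model of Karloff, Suri and Vassilvitskii~\cite{KSV10}, in the form now usually called MPC~\cite{BKS13}. There are $O(1+m/n)$ machines, each with $\tO(n)$ words of space, where $\tO$ hides a fixed power of $\log n$. In a round, every machine runs a polynomial-time computation within its space, and then sends and receives $\tO(n)$ words. Initially the edges are distributed arbitrarily. At the end, each edge is stored with its colour.

Sorting and prefix sums take $O(1)$ rounds~\cite{GSZ11}, and so does broadcasting $\tO(n)$ words from a central machine. We describe our algorithms in terms of \emph{tasks}, each using $\tO(n)$ space. Suppose a family of tasks has total input and output size $\tO(m+n)$, not counting broadcast data. Then it can be packed onto the machines and executed in $O(1)$ rounds. A machine runs its tasks one after another and reuses its workspace.

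\subsection{Organization}

Section~\ref{sec:sampling} sets up notation and proves a sampling lemma. Section~\ref{sec:split} presents exact splitting. Section~\ref{sec:factor} shows how to colour one part, given a suitable bipartition, and Section~\ref{sec:guide} constructs that bipartition. Section~\ref{sec:colouring} proves Theorem~\ref{thm:main}. The known results that we use are stated in Appendix~\ref{app:aux}.

\section{Sampling regular graphs}
\label{sec:sampling}

We assume that $n$ is large, and set
\[
\ell=\lceil\log_2 n\rceil,\qquad \eps=\ell^{-2},\qquad \gamma=\ell^{-4},\qquad \rho=\ell^{12}.
\]
An event holds \emph{w.h.p.} if it fails with probability at most $n^{-C}$, where the constant $C$ is as large as we wish. Union bounds over polynomially many events are left implicit. A \emph{$p$-sample} of a set contains each element independently with probability $p$.

Our auxiliary graphs have $O(n)$ vertices and $O(n^2)$ edges. They may have parallel edges. They may also have \emph{stubs}, which are edges with only one end. A perfect matching is a set of edges, possibly including stubs, that covers every vertex exactly once. A \emph{factorization} is a partition of the edges into perfect matchings. If a graph $G$ has maximum degree less than $K$, let $\hat G$ be the $K$-regular graph obtained by adding stubs. A factorization of $\hat G$ gives a $K$-edge colouring of $G$.

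Let $\delta(S)$ be the set of edges with exactly one end in $S$; this includes all stubs at $S$. For an edge $e=uv$ put $a_e=\one_u-\one_v$ and $b_e=\one_u+\one_v$. For a stub $e$ at $v$ put $a_e=b_e=\one_v$. A \emph{weighting} is a real vector $w$ indexed by the edges, and we identify an edge set with its indicator vector. Define
\[
\deg(w)=\sum_e w_eb_e,\qquad L(w)=\sum_e w_ea_ea_e^\top,\qquad Q(w)=\sum_e w_eb_eb_e^\top,\qquad \Lambda(w)=L(w)\oplus Q(w).
\]
Note that $w(\delta(S))=\one_S^\top L(w)\one_S$. The \emph{uniform weighting} $w_\Gamma$ of a $D$-regular graph $\Gamma$ gives every edge weight $1/D$. A weighting $w\ge0$ is \emph{well connected} if $\Lambda(\{e\})\preceq O(1)\cdot\Lambda(w)$ for every edge $e$ in its support.

\begin{claim}
\label{clm:connected}
Let $w\ge0$ satisfy $\deg(w)\ge\one/2$. Suppose that the two-ended edges in its support form a simple graph, and that the total stub weight at each vertex is at least the weight of every two-ended edge. Then $w$ is well connected.
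\end{claim}
\begin{proof}
For any vector $y$ and edge $uv$, we have $y_v^2\le2(y_v\pm y_u)^2+2y_u^2$. Multiply by $w_{uv}$, sum over the neighbours $u$ of $v$, and add the stubs at $v$. The neighbours are distinct, so the terms $w_{uv}y_u^2$ can be charged to their stubs. This gives $y_v^2\le4y^\top L(w)y$ and $y_v^2\le4y^\top Q(w)y$ for every $v$, which implies the claim.
\end{proof}

We measure errors in the degrees by the relative change in $w$ needed to produce them:
\[
\norm{t}_w=\min\{\,c:\ t=\deg(z)\text{ for some $z$ with }|z_e|\le c\,w_e\text{ for all }e\,\}.
\]
This is a norm on the subspace where it is finite. By linear programming duality,
\begin{equation}
\label{eq:dual}
\norm t_w\le c\quad\Longleftrightarrow\quad \ip yt\le c\sum_e w_e|\ip{b_e}y|\quad\text{for all }y\in\{0,\pm1\}^V.
\end{equation}
These $y$ suffice because both sides are additive under the decomposition $y=\int_0^\infty(\one[y>s]-\one[y<-s])\,ds$. For such $y$, the sum in \eqref{eq:dual} lies between $\frac12y^\top Q(w)y$ and $y^\top Q(w)y$.

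\begin{lemma}
\label{lem:functionals}
For every $w\ge0$ there are $\poly(n)$ linear functionals $\psi$ such that
\[
\max_\psi|\psi(t)|\le\norm t_w\le O(\ell)\cdot\max_\psi|\psi(t)|\qquad\text{whenever }\norm t_w<\infty .
\]
\end{lemma}
\begin{proof}
Form a network with two nodes $v^+,v^-$ for each vertex $v$, and one more node $o$. Replace each edge $uv$ by $u^+v^-$ and $v^+u^-$, and each stub at $v$ by $v^+o$ and $ov^-$. Both copies of $e$ have capacity $w_e$. If $\deg(z)=t$, then sending $z_e$ along both copies of $e$ gives a flow with supply $t_v$ at $v^+$ and demand $t_v$ at $v^-$. Conversely, averaging any such flow over the two copies of each edge gives a weighting of degree $t$. So $\norm t_w$ is the optimal congestion for these demands. Apply Theorem~\ref{thm:racke} to each component. For each edge of the network, let $\psi(t)$ be the resulting flow on that edge, divided by its capacity and by the competitive ratio.
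\end{proof}

The functionals are used only in the analysis. The network also shows that a weighting with given degrees, and given bounds on its entries, can be found by a flow computation.

\begin{lemma}
\label{lem:sampling}
Let $w$ be well connected, with entries at most $w_{\max}$. Let $X$ be a $p$-sample of its support, where $p\ge\rho\,w_{\max}$. Let $w^X$ equal $w/p$ on $X$ and zero elsewhere. Then the following hold w.h.p.
\begin{enumerate}
\item[(a)] $(1-\gamma)\Lambda(w)\preceq\Lambda(w^X)\preceq(1+\gamma)\Lambda(w)$. The norms $\norm\cdot_w$ and $\norm\cdot_{w^X}$ are within a factor $3$ of each other.
\item[(b)] $\norm{\deg(w^X)-\deg(w)}_w=O\big(\sqrt{\ell^3w_{\max}/p}\,\big)\le\gamma$.
\item[(c)] Whenever $\norm{t-\deg(w)}_w\le\alpha$, there is an $x$ with $\deg(x)=t$ and $|x-w^X|\le3(\alpha+\gamma)\,w^X$ entrywise.
\end{enumerate}
\end{lemma}
\begin{proof}
Each edge contributes at most $O(1/\rho)\Lambda(w)$ to $\Lambda(w^X)$, and $\gamma^2\rho=\ell^4$. So Theorem~\ref{thm:chernoff} gives the first part of (a). The second part follows from \eqref{eq:dual}.

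For (b), fix a functional $\psi$ from Lemma~\ref{lem:functionals}. Since $w$ is well connected, \eqref{eq:dual} gives $|\psi(b_e)|\le\norm{b_e}_w=O(1)$ on the support. Taking $z_e=\pm w_e$ with suitable signs gives $\sum_ew_e|\psi(b_e)|\le1$. Thus $\psi(\deg(w^X)-\deg(w))$ is a sum of independent centred terms, each of size $O(w_{\max}/p)$, with total variance $O(w_{\max}/p)$. By Bernstein's inequality it is $O(\sqrt{\ell w_{\max}/p})$ w.h.p. Lemma~\ref{lem:functionals} now gives (b).

Finally, (a) and (b) give $\norm{t-\deg(w^X)}_{w^X}\le3(\alpha+\gamma)$, which is (c).
\end{proof}

\paragraph{Hosts.}
A \emph{host} is a $D$-regular graph $\Gamma$ with $D\ge2\rho^{15}$, such that $w_\Gamma$ is well connected and $\Gamma$ is of one of two kinds. In an \emph{open} host, every vertex has a stub. A \emph{closed} host has no stubs, has an even number of vertices, and is connected and non-bipartite.

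A \emph{proper odd set} is a vertex set $S$ of odd size at least $3$. In a closed host we also require $|V\setminus S|\ge3$. A weighting $w$ has \emph{slack} $\alpha$ if $w(\delta(S))\ge1+\alpha$ for every proper odd set $S$.

Suppose that $x\ge0$ has $\deg(x)=\one$ and slack $0$. Every other odd set has the same cut as a single vertex. So $x$ is a convex combination of perfect matchings, by Theorem~\ref{thm:edmonds}. To \emph{draw a matching from $x$} means to choose a random perfect matching in its support whose edge marginals are within $n^{-10}$ of $x$. Lemma~\ref{lem:draw} shows that one machine can do this when the support has size $\tO(n)$.

\section{Exact splitting}
\label{sec:split}

Let $\Gamma$ be a $D$-regular host. Choose $q=2^k$ with $\rho^{15}\le D/q<2\rho^{15}$, and let $\beta=\eps/4$. The \emph{parts} are the vertices $i$ of the hypercube $\{0,1\}^k$. The \emph{links} are its $kq/2$ edges $ij$. Fix target degrees $\lambda_i\in\{\lfloor D/q\rfloor,\lceil D/q\rceil\}$ with sum $D$.

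Each edge of $\Gamma$ receives an independent label. With probability $1-\beta$ the label is a uniformly random part, and otherwise it is a uniformly random link. Let $Y_i$ be the set of edges labelled by part $i$, and $R_{ij}=R_{ji}$ the set labelled by link $ij$. Part $i$ keeps $Y_i$, and we divide $R_{ij}$ between parts $i$ and $j$. If $g_{ij}$ is the degree vector of the share that goes to $i$, then we need
\begin{equation}
\label{eq:plan}
g_{ij}+g_{ji}=\deg(R_{ij}),\qquad \sum_{j}g_{ij}=\lambda_i\one-\deg(Y_i).
\end{equation}

A fractional solution is easy to write down. Let
\[
\err_i=\deg(Y_i)+\tfrac12\sum_j\deg(R_{ij})-\lambda_i\one .
\]
These vectors sum to zero. Let $A_h(i)$ be the average of $\err_{i'}$ over the parts $i'$ that agree with $i$ outside the first $h$ coordinates, so that $A_0(i)=\err_i$ and $A_k(i)=0$. If $i$ and $j$ differ in coordinate $h$, put
\[
g^*_{ij}=\tfrac12\deg(R_{ij})+A_h(i)-A_{h-1}(i).
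\]
The first equation in \eqref{eq:plan} holds because $A_h(i)=A_h(j)=\frac12(A_{h-1}(i)+A_{h-1}(j))$. The second holds by telescoping. Algorithm~\ref{alg:split} rounds this solution.

\begin{algorithm}
\caption{Splitting a host into regular parts}
\label{alg:split}
\begin{algorithmic}[1]
\Procedure{Split}{$\Gamma$}
\State Label the edges at random, forming the sets $Y_i$ and $R_{ij}$
\State In an independent $(\rho/D)$-sample of $\Gamma$, find a set $F$ such that $(b_f)_{f\in F}$ is a basis of the lattice generated by all the vectors $b_e$ \label{ln:basis}
\For{each $f\in F$}
\State Round the $f$-coordinate of every $g^*_{ij}$ up or down, preserving \eqref{eq:plan} \label{ln:round}
\EndFor
\State Let $g_{ij}$ be the rounded vectors
\For{each link $ij$}
\State Give part $i$ a subset of $R_{ij}$ with degree vector $g_{ij}$, and give part $j$ the rest \label{ln:gfactor}
\EndFor
\State \textbf{return} the graphs $\Pi_i$, each consisting of $Y_i$ and the edges given to part $i$
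\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:split}
W.h.p.\ every step of Algorithm~\ref{alg:split} can be carried out. The graphs $\Pi_i$ then partition $\Gamma$, and $\Pi_i$ is $\lambda_i$-regular.
\end{lemma}
\begin{proof}
Write $w=w_\Gamma$, and assume that Lemma~\ref{lem:sampling} holds for all the samples.

\emph{The basis.} By Lemma~\ref{lem:sampling}(a), the matrices $L$ and $Q$ of the sample in line~\ref{ln:basis} have the same kernels as those of $\Gamma$. If $\Gamma$ is open, every component of the sample therefore has a stub. Take a spanning forest together with one stub per tree. The corresponding vectors form a basis of $\mathbb Z^V$. If $\Gamma$ is closed, the sample is connected and non-bipartite. Take a spanning tree together with an edge that closes an odd cycle. These vectors have determinant $\pm2$, so they form a basis of the lattice of integer vectors with even sum. In both cases the lattice contains $\one$.

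\emph{The rounding.} The right-hand sides in \eqref{eq:plan} have integer coordinates in this basis. For a fixed $f$, the $f$-coordinates of the $g^*_{ij}$ are weights on the edges of the bipartite incidence graph between parts and links. Their sum at every node is an integer. By flow integrality, they can be rounded without changing these sums.

\emph{The error.} By Lemma~\ref{lem:sampling}(b), a $p$-sample $X$ has $\norm{\deg(X)-pD\one}_w=O(\sqrt{\ell^3pD})$. Also $\norm\one_w\le1$ and $k\le\ell$. Hence
\[
\norm{\err_i}_w\le O\big(\ell\sqrt{\ell^3\rho^{15}}\,\big)+1\le\rho^8 ,
\]
and the same bound holds for every $A_h(i)$. Next, $g_{ij}-g^*_{ij}=\deg(z)$ for some $z$ supported on $F$ with entries in $[-1,1]$. The sample containing $F$ has weight $1/\rho$ on each edge, so Lemma~\ref{lem:sampling}(a) gives $\norm{\deg(z)}_w\le3\rho$. Altogether,
\[
\norm{g_{ij}-\tfrac12\deg(R_{ij})}_w\le3\rho^8 .
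\]

\emph{The shares.} The set $R_{ij}$ is a $p$-sample with $pD=2\beta D/(kq)\ge\rho^{14}$. By Lemma~\ref{lem:sampling}(a), there is a weighting of $R_{ij}$ with degree vector $g_{ij}$ whose entries are within $9\rho^8/(pD)\le\frac14$ of $\frac12$. Since $w$ is well connected, every nonempty cut of $\Gamma$ has $w$-weight $\Omega(1)$. It therefore contains $\Omega(pD)\ge4$ edges of $R_{ij}$, and the inequalities of Theorem~\ref{thm:edmonds}(b) hold for it. The only nonempty set with an empty cut is $V$ in a closed host, and there $g_{ij}$ has even sum. So the subset in line~\ref{ln:gfactor} exists. The last assertion follows from \eqref{eq:plan}.
\end{proof}

\subsection{MapReduce implementation}

\begin{theorem}
\label{thm:split}
Algorithm~\ref{alg:split} can be run in $O(1)$ rounds, simultaneously on any family of vertex-disjoint hosts with $O(n)$ vertices and $O(m)$ edges in total.
\end{theorem}
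\begin{proof}
The central machine receives the samples of line~\ref{ln:basis} and broadcasts the bases. Three families of tasks follow. First, one task for each part and each link expresses its degree vector in the basis. Second, one task for each $f\in F$ receives the $f$-coordinates of these vectors. By linearity it can compute the $f$-coordinates of all the $g^*_{ij}$, and it rounds them. Third, one task for each link receives the rounded coordinates and executes line~\ref{ln:gfactor}.

W.h.p.\ every $Y_i$ and $R_{ij}$ has polylogarithmic maximum degree. Also $kq=\tO(n)$, and all numbers have $O(\ell)$ bits. So every task fits in $\tO(n)$ space. A host with $N$ vertices causes $O(ND+Nkq)=\tO(ND)$ words of communication, which is near-linear in its size.
\end{proof}

\section{Factorizing a part on one machine}
\label{sec:factor}

Given signs $\sigma\in\{\pm1\}^V$, call an edge $uv$ \emph{crossing} if $\sigma_u\ne\sigma_v$. A \emph{guide} for a $D$-regular host consists of signs $\sigma$ and a weighting $w$, supported on the stubs and the crossing edges, such that
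\begin{enumerate}
\item[(G1)] every stub and every crossing edge has weight between $1/D$ and $2\rho^2/D$;
\item[(G2)] $w$ is well connected and has slack $1$;
\item[(G3)] $\norm{\deg(w)-\one}_w=o(1)$.
\end{enumerate}
We construct guides in Sections~\ref{sec:guide} and~\ref{sec:tight}.

\begin{theorem}
\label{thm:factor}
Let $\Gamma$ be a $D$-regular host with a guide $(\sigma,w)$, and suppose that $w_\Gamma$ has slack $\eps$. Let $\rho^{15}\le\lambda\le2\rho^{15}$. Let $Y$ be a $p$-sample of $\Gamma$, independent of the guide, with $p\ge(1-\eps/3)\lambda/D$. Let $\Pi\supseteq Y$ be any $\lambda$-regular graph whose edges are copies of edges of $\Gamma$; it may depend on $Y$. Given $\Pi$, $Y$ and the values of $w$ on $Y$, one machine can factorize $\Pi$ w.h.p., in polynomial time and $\tO(n)$ space.
\end{theorem}

Set $\theta=\rho^{-7}$, $T=\rho^8$ and $d=\rho^{12}$. The machine first divides $Y$ at random into disjoint sets $X_0,X_1,\dots,X_T$ and $Y'$. Viewed as samples of $\Gamma$, the set $X_0$ has rate $4\rho^{14}/D$, and each of $X_1,\dots,X_T$ has rate $2\rho^3/D$. These rates sum to $o(\eps\lambda/D)$, so $Y'$ has rate at least $(1-\eps/2)\lambda/D$. We then delete from each $X_j$ the edges outside the support of $w$.

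W.h.p.\ Lemma~\ref{lem:sampling} holds for each $X_j$ with respect to $w$, and for $Y'$ with respect to $w_\Gamma$. We assume this for the rest of the section. For $j\ge1$, (G1) shows that the entries of $w^{X_j}$ on $X_j$ are at least $1/(2\rho^3)$. Therefore
\begin{equation}
\label{eq:thin}
\norm{\deg(z)}_w\le6\rho^3\max_e|z_e|\qquad\text{for every $z$ supported on }X_j .
\end{equation}

\begin{algorithm}
\caption{Factorizing one part. Every matching that is drawn becomes a colour class.}
\label{alg:factor}
\begin{algorithmic}[1]
\Procedure{Factorize}{$\Pi,X_0,\dots,X_T$}
\State Find a $d$-regular graph $H$ with $X_1\cup\dots\cup X_T\subseteq H\subseteq X_0\cup\dots\cup X_T$ \label{ln:reserve}
\State $R\gets\Pi\setminus H$
\While{$R$ has degree $r>\rho^3$}
\State Assign each edge of $R$ independently to one of $s=\lfloor r/\rho\rfloor$ uniformly random groups
\For{each group}
\State Find a weighting $x$ of the group with $\deg(x)=\one$ and entries $(1\pm3\gamma)s/r$ \label{ln:peel}
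\State Draw a matching from $x$ and delete it from $R$
\EndFor
\EndWhile
\For{$j=1,\dots,T$}
\State Find $z_j$ with $\deg(z_j)=\one-\theta\deg(R)$ and $|z_j-w^{X_j}|\le\frac14w^{X_j}$ \label{ln:absorb}
\State Draw a matching $M_j$ from $\theta R+z_j$ and delete its edges from $R$ and $H$
\EndFor
\State Factorize $H$ using K\H{o}nig's theorem
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{claim}
\label{clm:reserve}
The graph $H$ in line~\ref{ln:reserve} exists. The uniform weighting of $\Pi\setminus H$ is well connected and has slack $\eps/3$.
\end{claim}
\begin{proof}
Let $t=\one-\deg(X_1\cup\dots\cup X_T)/d$. By \eqref{eq:thin} and (G3), $\norm{t-\deg(w)}_w\le6\rho^3T/d+o(1)=o(1)$. Lemma~\ref{lem:sampling}(c) gives a weighting $x$ of $X_0$ with $\deg(x)=t$ and $0\le x\le2w^{X_0}\le1/d$. Thus $dx$ has integer degrees and entries in $[0,1]$. The incidence matrix of a bipartite graph with stubs is totally unimodular, so some subset of $X_0$ has the same degrees. Adding it to $X_1\cup\dots\cup X_T$ gives $H$.

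The graph $\Pi\setminus H$ is regular of degree at most $\lambda$, and it contains $Y'$. Hence
\[
\Lambda(w_{\Pi\setminus H})\succeq(1-\gamma)(1-\eps/2)\,\Lambda(w_\Gamma).
\]
Both assertions follow, since every edge of $\Pi$ is a copy of an edge of $\Gamma$.
\end{proof}

\subsection{Peeling random matchings}

Removing arbitrary perfect matchings could exhaust an odd cut. Matchings with nearly uniform marginals consume every cut at almost the same rate.

\begin{lemma}
\label{lem:peel}
W.h.p.\ the while loop of Algorithm~\ref{alg:factor} runs to completion. It leaves a regular graph $R$ of degree at most $\rho^3$.
\end{lemma}
\begin{proof}
We maintain the invariant $\Lambda(w_R)\succeq(1-\eps/10)\Lambda(w_{\Pi\setminus H})$. By Claim~\ref{clm:reserve}, it implies that $w_R$ is well connected and has slack $\eps/5$.

Consider one iteration. Each group is a $(1/s)$-sample of $R$, and $1/s\ge\rho/r$. So Lemma~\ref{lem:sampling}(c) provides the weighting $x$ in line~\ref{ln:peel}. By Lemma~\ref{lem:sampling}(a), any such $x$ gives the cut of every proper odd set weight at least $(1-3\gamma)(1-\gamma)(1+\eps/5)\ge1$. Hence a matching can be drawn from it.

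Condition on the groups, and let $N_1,\dots,N_s$ be the matchings drawn. They are independent, and
\[
\Lambda(N_i)\preceq\frac2s\,\Lambda(R),\qquad \E\sum_i\Lambda(N_i)\preceq(1+4\gamma)\,\frac sr\,\Lambda(R).
\]
Since $s^2/r\ge\rho/4$, Theorem~\ref{thm:chernoff} gives $\sum_i\Lambda(N_i)\preceq(1+6\gamma)(s/r)\Lambda(R)$ w.h.p. The remaining graph $R'$ has degree $r-s$, so
\[
\Lambda(w_{R'})\succeq\frac{r-(1+6\gamma)s}{r-s}\,\Lambda(w_R)\succeq\Big(1-\frac{7\gamma s}r\Big)\Lambda(w_R).
\]
The sum of $s/r$ over all iterations is at most $\ln\lambda\le\ell$. The total relative loss is therefore at most $7\gamma\ell\le\eps/10$, and the invariant holds.
\end{proof}

\subsection{Absorbing the remainder}

In the last loop, $R$ is no longer regular. We must show that its degree vector stays small in the norm $\norm\cdot_w$, although its edges need not be crossing. The point is that every random change in $\deg(R)$ is matched by an opposite change on a sparse set of crossing edges and stubs.

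\begin{lemma}
\label{lem:absorb}
W.h.p.\ the last loop of Algorithm~\ref{alg:factor} runs to completion and leaves $R$ empty.
\end{lemma}
\begin{proof}
Let $R_j$ be the graph $R$ after step $j$. Suppose that
\begin{equation}
\label{eq:small}
\theta\,\norm{\deg(R_{j-1})}_w\le1/20 .
\end{equation}
Then $z_j$ exists, by (G3) and Lemma~\ref{lem:sampling}(c). By (G2), it gives the cut of every proper odd set weight at least $\frac34\cdot2(1-\gamma)\ge1$. So a matching can be drawn from $\theta R_{j-1}+z_j$.

Let $\xi_j=\deg(M_j\cap X_j)-\deg(z_j)$, and let $\xi_j=0$ if the loop has failed by step $j$. Since $M_j$ is perfect, $\deg(M_j\cap R_{j-1})=\theta\deg(R_{j-1})-\xi_j$. As long as the loop runs, we therefore have
\[
\deg(R_j)=(1-\theta)^j\deg(R_0)+\sum_{i\le j}(1-\theta)^{j-i}\,\xi_i .
\]
The graph $R_0$ is regular of degree at most $\rho^3$, and $\norm\one_w\le2$ by (G3). So the first term has norm at most $2\rho^3$.

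By \eqref{eq:thin}, $\norm{\xi_i}_w\le6\rho^3$, and the conditional mean of $\xi_i$ given the earlier steps has norm at most $6\rho^3n^{-10}$. The squares of the coefficients $(1-\theta)^{j-i}$ sum to at most $1/\theta$. Apply Azuma's inequality to each functional of Lemma~\ref{lem:functionals}. W.h.p., for every $j$, the sum has norm $O(\ell^{3/2}\rho^3\theta^{-1/2})$. Thus
\[
\theta\,\norm{\deg(R_j)}_w=O(\ell^{3/2}\rho^3\theta^{1/2})=O(\ell^{3/2}\rho^{-1/2})=o(1),
\]
and \eqref{eq:small} holds at every step by induction.

In each step, every remaining edge of $R$ is deleted with conditional probability at least $\theta/2$. Since $\theta T=\rho$, w.h.p.\ none survives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Only perfect matchings have been deleted from $\Pi$, so the remainder is regular. By Lemma~\ref{lem:absorb} it is contained in $H$. Its two-ended edges form a bipartite graph, so K\H{o}nig's theorem colours them with as many colours as the degree. The stubs at each vertex take the missing colours. Every step of the algorithm is a flow or matching computation on a graph with $\tO(n)$ edges, or an application of Lemma~\ref{lem:draw}.
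\end{proof}

\section{Balanced bipartitions}
\label{sec:guide}

In this section, $G$ is a simple graph of maximum degree less than $K$, where $K\ge\rho^{16}$. By Claim~\ref{clm:connected}, $\hat G$ is an open host. We assume that $w_{\hat G}$ has slack $\eps$, and we construct a guide.

Independent signs do not work. On a component with about $K$ vertices they leave an imbalance of about $\sqrt K$, whereas (G1) lets the stubs absorb only a polylogarithmic amount. We correlate the signs as follows.

Draw a $(\rho/K)$-sample of $\hat G$. By Lemma~\ref{lem:sampling}, w.h.p.\ it supports a weighting with degree vector $\one$ and slack $0$, so it contains a perfect matching $M$. Choose independent uniform signs $\tau_e$ for $e\in M$, and let
\[
\sigma=\sum_{e\in M}\tau_ea_e\in\{\pm1\}^V .
\]
Let $\eta=\rho^2/K$. Define $w$ by giving weight $2/K$ to each crossing edge and $1/K$ to each stub, and then adding $\eta$ to one designated stub at every vertex.

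\begin{theorem}
\label{thm:guide}
W.h.p.\ $(\sigma,w)$ is a guide for $\hat G$.
\end{theorem}

Let $P$ be the adjacency matrix of $G$ divided by $K$. Let $s_v=1-\sum_uP_{uv}$ be the fraction of the edges at $v$ that are stubs. Each row $P_v$ has $\norm{P_v}_2^2\le1/K$. We have $L(w_{\hat G})=I-P$, so Lemma~\ref{lem:sampling}(a) gives $L(M)\preceq2\rho(I-P)$. Writing $\circ$ for the entrywise product, we also have
\begin{equation}
\label{eq:degw}
\deg(w)=(1+\eta)\one-\sigma\circ P\sigma .
\end{equation}
The main work is to show that $\norm{\sigma\circ P\sigma}_w=o(1)$. We begin with three pointwise estimates.

\begin{lemma}
\label{lem:pointwise}
Let $\phi=((1+\eta)I-P)^{-1}P\sigma$. W.h.p.,
\[
\norm{P\sigma}_\infty=O(\sqrt{\ell/K}),\qquad \norm\phi_\infty=O(\sqrt{\ell/\rho}),\qquad \norm{P(\sigma\circ P\sigma)}_\infty=O(\ell/K).
\]
\end{lemma}
\begin{proof}
For a fixed vector $g$, Hoeffding's inequality gives $|\ip g\sigma|=O(\sqrt{\ell\,g^\top L(M)g})$ w.h.p. The first bound follows with $g=P_v$, since $L(M)\preceq2I$. For the second, take $g=((1+\eta)I-P)^{-1}P_v$. Then
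\[
g^\top L(M)g\le2\rho\,P_v^\top((1+\eta)I-P)^{-1}P_v\le\frac{2\rho}{\eta K}=\frac2\rho .
\]
The $v$-th entry of $P(\sigma\circ P\sigma)$ is $\sigma^\top Z\sigma$, where $Z_{uu'}=P_{vu}P_{uu'}$ and $\norm Z_F\le1/K$. Write $\sigma=U\tau$, where $U$ has columns $a_e$ for $e\in M$ and $\norm U^2\le2$. Then $\norm{U^\top ZU}_F\le2/K$. The diagonal of $Z$ is zero and each vertex has at most one partner in $M$, so $|\operatorname{tr}(U^\top ZU)|\le\sum_uP_{vu}/K\le1/K$. Theorem~\ref{thm:hw} gives the third bound.
\end{proof}

The crossing graph is the subgraph of the bipartite double cover of $G$ induced by one copy of each vertex. The next lemma says that, for vectors obtained by averaging over neighbourhoods, this subgraph retains much of the energy of the whole cover. For $x^+,x^-\in\R^V$ define
\begin{align*}
\cE(x^+,x^-)&=\sum_{u,v}P_{uv}(x^+_u-x^-_v)^2+\sum_us_u\big((x^+_u)^2+(x^-_u)^2\big),\\
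\cE_\sigma(x^+,x^-)&=\sum_{\sigma_u=+1,\ \sigma_v=-1}P_{uv}(x^+_u-x^-_v)^2+\sum_us_u(x^{\sigma_u}_u)^2 .
\end{align*}

\begin{lemma}
\label{lem:energy}
W.h.p., for all $z^+,z^-\in\R^V$,
\[
\cE(Pz^+,Pz^-)\le O(\ell)\,\cE_\sigma(Pz^+,Pz^-)+O(\ell^2/K)\big(\norm{z^+}_2^2+\norm{z^-}_2^2\big).
\]
\end{lemma}
\begin{proof}
View each term of $\cE(Pz^+,Pz^-)$ as a positive semidefinite form in $(z^+,z^-)$. These forms do not depend on $\sigma$. Call a term \emph{kept} if it appears in $\cE_\sigma$. The terms that involve a given vertex have total trace $O(1/K)$, and hence total norm $O(1/K)$. We cover all terms by $O(\ell)$ families. For each family we show that the kept terms dominate $1/16$ of its total, minus $O(\ell/K)I$. Summing over the families proves the lemma.

The first family consists of the stub terms and the terms $(u,v)$ with $uv\in M$. Each is kept with probability $1/2$, depending on a single sign $\tau_e$. Group them by $e$, and apply the last statement of Theorem~\ref{thm:chernoff}.

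For the other terms, give the edges of $M$ distinct binary names of length $\ell$. For each bit position and bit value, let $U$ be the set of vertices whose edge in $M$ has that value in that position. Form the family of terms $(u,v)$ with $u\in U$ and $v\notin U$. These families cover all the remaining terms. The signs inside $U$ are independent of those outside $U$. First reveal the signs inside $U$, and retain the terms with $\sigma_u=+1$. Then reveal the other signs, and retain those terms with $\sigma_v=-1$. By Theorem~\ref{thm:chernoff}, each stage retains at least a quarter of the previous sum, minus $O(\ell/K)I$.
\end{proof}

\begin{lemma}
\label{lem:balance}
W.h.p.\ $\norm{\sigma\circ P\sigma}_w=o(1)$.
\end{lemma}
\begin{proof}
Assume the conclusions of the last two lemmas. Write the test vector in \eqref{eq:dual} as $\sigma\circ y$, and split $y$ into its positive and negative parts. It then suffices to show that $|\ip y{P\sigma}|=o(c)$, uniformly over $y\in\{0,1\}^V$, where
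\[
c=\frac2K\sum_{uv\text{ crossing}}|y_u-y_v|+\sum_v(s_v+\eta)\,y_v .
\]
We first extend $y$ to both copies of every vertex.

\emph{Averaging.} Let $z^+$ equal $2y$ on the vertices of sign $-1$ and zero elsewhere. Let $z^-$ equal $2y$ on the vertices of sign $+1$ and zero elsewhere. Put $\bar y^\pm=Pz^\pm$. Then
\[
\bar y^{\sigma_u}_u-y_u=\frac2K\sum_{v:\,uv\text{ crossing}}(y_v-y_u)\;-\;y_u\big(s_u+\sigma_u(P\sigma)_u\big).
\]
The first term has absolute value at most $2$, and $(P\sigma)_u^2\le\eta$. Hence
\begin{equation}
\label{eq:close}
\sum_u(\bar y^{\sigma_u}_u-y_u)^2=O(c).
\end{equation}
The row sums of $P$ are at most $1$, so this gives $\cE_\sigma(\bar y^+,\bar y^-)=O(c)$. Also $\norm{z^+}_2^2+\norm{z^-}_2^2=4\norm y_1\le4c/\eta$. By Lemma~\ref{lem:energy}, $\cE(\bar y^+,\bar y^-)=O(\ell c)$.

\emph{Rounding.} Round each $\bar y^\pm_u$ to the nearest value $\tilde y^\pm_u\in\{0,1\}$. If $s_u\ge1/2$, then $(\tilde y^+_u-\bar y^+_u)^2\le2s_u(\bar y^+_u)^2$. Otherwise, by Lemma~\ref{lem:pointwise}, $u$ has at least $K/5$ neighbours $v$ of sign $-1$. For each of them,
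\[
(\tilde y^+_u-\bar y^+_u)^2\le(y_v-\bar y^+_u)^2\le2(\bar y^+_u-\bar y^-_v)^2+2(\bar y^-_v-y_v)^2 .
\]
Average over these $v$, sum over $u$, and use \eqref{eq:close}. This gives $\norm{\tilde y^+-\bar y^+}_2^2=O(\ell c)$, and the same holds for $\tilde y^-$. Therefore $\cE(\tilde y^+,\tilde y^-)=O(\ell c)$. For zero-one vectors the squares in $\cE$ are absolute values, so
\[
\norm{\tilde y^+-P\tilde y^-}_1+\norm{\tilde y^--P\tilde y^+}_1=O(\ell c).
\]
Let $f=(\tilde y^++\tilde y^-)/2$ and $h=(\tilde y^+-\tilde y^-)/2$. Using also $\tilde y^\pm\le2\bar y^\pm$, we obtain
\[
\norm{f-Pf}_1+\norm{h+Ph}_1=O(\ell c),\qquad \norm f_1+\norm h_1=O(\norm y_1)=O(c/\eta).
\]

\emph{Conclusion.} We have $\tilde y^{\sigma_u}_u=f_u+\sigma_uh_u$. By \eqref{eq:close}, this differs from $y_u$ at $O(c)$ vertices. So
\[
\ip y{P\sigma}=\ip f{P\sigma}+\ip h{\sigma\circ P\sigma}+O\big(c\sqrt{\ell/K}\big).
\]
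By Lemma~\ref{lem:pointwise},
\begin{align*}
\ip f{P\sigma}&=\ip{f-Pf+\eta f}\phi=O\big(\ell c\sqrt{\ell/\rho}\big),\\
\ip h{\sigma\circ P\sigma}&=\ip{h+Ph}{\sigma\circ P\sigma}-\ip h{P(\sigma\circ P\sigma)}=O\big(\ell c\sqrt{\ell/K}\big)+O(c\,\ell/\rho^2).
\end{align*}
All these terms are $o(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guide}]
Property (G1) holds by definition. By \eqref{eq:degw} and Lemma~\ref{lem:pointwise}, every entry of $\deg(w)$ is $1\pm o(1)$. So $w$ is well connected, by Claim~\ref{clm:connected}. If $3\le|S|\le K/10$, then $w(\delta(S))\ge|S|\,(1-o(1)-2|S|/K)\ge2$. If $|S|>K/10$, then $w(\delta(S))\ge\eta|S|\ge2$. This proves (G2). Finally, $\norm{\deg(w)}_w\le1$, so \eqref{eq:degw} and Lemma~\ref{lem:balance} give $\norm\one_w\le2$. Hence $\norm{\deg(w)-\one}_w\le2\eta+o(1)=o(1)$, which is (G3).
\end{proof}

\section{$(\Delta+1)$-edge colouring}
\label{sec:colouring}

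Let $K=\Delta+1$. If $K<\rho^{16}$, the whole graph fits on one machine, which runs the algorithm of Misra and Gries~\cite{MG92}. So assume that $K\ge\rho^{16}$.

Call a vertex set $S$ \emph{tight} if its size is odd and at least $3$, and
\[
K|S|-2|E(S)|<(1+\eps)K ,
\]
where $E(S)$ is the set of edges with both ends in $S$. The left-hand side is the size of $\delta(S)$ in $\hat G$. Thus $w_{\hat G}$ has slack $\eps$ exactly when there are no tight sets.

\subsection{Graphs without tight sets}

The graph $\hat G$ may have far more than $m$ stubs. To keep the total space near-linear, we do not write down the stubs at vertices of low degree.

\begin{lemma}
\label{lem:notight}
A simple graph $G$ with maximum degree less than $K$ and no tight sets can be $K$-edge coloured in $O(1)$ rounds w.h.p.
\end{lemma}
\begin{proof}
The central machine receives the degrees and a $(\rho/K)$-sample of the edges. It samples the stubs itself, and computes $\sigma$ as in Section~\ref{sec:guide}. It then broadcasts $\sigma$ and the degrees, which determine the guide.

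Call a vertex \emph{heavy} if its degree exceeds $K/4$, and \emph{light} otherwise. Let $\Gamma$ be obtained from $\hat G$ by deleting the light vertices, where an edge between a heavy and a light vertex becomes a stub. By Claim~\ref{clm:connected}, $\Gamma$ is an open host, unless it is empty. It has at most $8m/K$ vertices and $O(m)$ edges. Split it by Theorem~\ref{thm:split}. Each edge between two light vertices draws a label from the same distribution. If the label is a link, the edge goes to either of its two parts.

One task now handles each part $i$. It restores the light ends of its edges. It then samples each stub of $\hat G$ at a light vertex with probability $p=(1-\beta)/q$. Together with the edges labelled $i$, these stubs form a $p$-sample $Y$ of $\hat G$. This sample is independent of the guide, and $p\ge(1-\eps/3)\lambda_i/K$.

Every heavy vertex has degree exactly $\lambda_i$ in the part. The degree of a light vertex is at most its degree in $Y$ plus the number of its edges labelled by a link at $i$. This is a sum of independent indicators with mean at most
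\[
\frac{(1-\beta)K+2\beta\cdot K/4}q=\Big(1-\frac\beta2\Big)\frac Kq .
\]
By a Chernoff bound, it is at most $\lambda_i$ w.h.p. The task adds further copies of stubs at the light vertices until its graph is $\lambda_i$-regular. It then factorizes this graph by Theorem~\ref{thm:factor}, applied to the host $\hat G$. The parts use disjoint palettes, of total size $\sum_i\lambda_i=K$. The stubs at light vertices exist only in the workspace of a task, so the total input and output of these tasks is $O(m+n)$.
\end{proof}

\subsection{Tight sets}
\label{sec:tight}

\begin{lemma}
\label{lem:tight}
Every tight set $S$ has $K\le|S|<(1+\eps)K$. Fewer than $\eps K$ edges leave it, and each of its vertices has more than $\Delta-\eps K$ neighbours in it. The tight sets are pairwise disjoint, and w.h.p.\ they can all be found in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Since $G$ is simple, $K|S|-2|E(S)|\ge|S|(K+1-|S|)$. For $3\le|S|\le K-1$ this is at least $2(K-1)$, so a tight set has $|S|\ge K$. Let $d_S(v)$ be the number of neighbours of $v$ in $S$. Tightness says that
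\[
|S|+\sum_{v\in S}(\Delta-d_S(v))<(1+\eps)K .
\]
This gives the stated bounds.

It follows that two vertices of $S$ have $(1-o(1))K$ common neighbours. A vertex inside $S$ and a vertex outside $S$ have fewer than $\eps K$, because each common neighbour accounts for an edge leaving $S$. So $S$ is determined by any one of its vertices, and the tight sets are disjoint.

To find them, sample the vertices at rate $\ell^2/K$, and send the central machine the list of sampled neighbours of every vertex. It joins two vertices if their lists share at least $\ell^2/2$ entries, and it maintains only the connected components. By a Chernoff bound, w.h.p.\ every tight set is one of these components. Broadcast the components and count the edges inside each.
\end{proof}

\begin{lemma}
\label{lem:dense}
Let $\Gamma$ be a $D$-regular graph without stubs on an even number $N$ of vertices. Suppose that $D\ge2\rho^{15}$, that $D=(1\pm o(1))N$, and that every vertex has $(1-o(1))N$ distinct neighbours. Then $\Gamma$ is a closed host and $w_\Gamma$ has slack $1$. Any signs with $\sum_v\sigma_v=0$, with weight $2/D$ on every crossing edge, form a guide.
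\end{lemma}
\begin{proof}
Clearly $\Gamma$ is connected and contains a triangle. In both $\Gamma$ and the crossing graph, the ends of any edge $uv$ are joined by $\Omega(N^2)$ paths of length three, using each edge $O(N)$ times. Along such a path, $a_{uv}$ is a signed sum of three vectors $a_e$, and $b_{uv}$ is a signed sum of three vectors $b_e$. Applying Cauchy--Schwarz and averaging over the paths shows that $w_\Gamma$ and $w$ are well connected.

If $|S|\le N/2$, then $\delta(S)$ has at least $|S|(N-|S|-o(N))$ edges in $\Gamma$. It has at least $|S|(N-|S|-o(N))/2$ crossing edges. So under either weighting it has weight at least $|S|(1-|S|/N-o(1))$. This is at least $|S|/3$, and it is at least $2$ when $|S|\ge3$. Larger sets are handled by taking complements. Hence both weightings have slack $1$.

It remains to check (G3). The vector $t=\deg(w)-\one$ has entries $o(1)$, and $\ip\sigma t=0$. As in Lemma~\ref{lem:balance}, it suffices to test \eqref{eq:dual} on the vectors $\pm\sigma\circ\one_S$. By taking complements we may assume $|S|\le N/2$. Then $|\ip{\sigma\circ\one_S}t|=o(|S|)=o(w(\delta(S)))$.
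\end{proof}

\begin{lemma}
\label{lem:extend}
Any proper $K$-edge colouring of the edges that lie inside no tight set can be extended to all of $G$ in $O(1)$ rounds w.h.p.
\end{lemma}
\begin{proof}
The tight sets are treated in parallel, so fix one of them, $S$. Call a colour \emph{special} if it appears on an edge leaving $S$. There are $s<\eps K$ special colours.

\emph{The special colours.} For a special colour $c$, let $S_c$ consist of the vertices of $S$ that have no edge of colour $c$. If $|S_c|$ is odd, delete one more vertex from it, and say that this vertex is \emph{skipped}. Choose the skipped vertices to be distinct for distinct colours. The central machine can make these choices, since the tight sets have $O(n)$ leaving edges in total.

Partition $E(S)$ at random into $\lceil\eps K\rceil$ groups, and give each special colour its own group. A group has $O(K\ell^2)$ edges w.h.p. We claim that the group of $c$ contains a perfect matching of $S_c$ w.h.p. Divide $S_c$ into two equal halves. If Hall's condition fails, there are nonempty sets $A$ and $B$ in opposite halves, with $|A|+|B|=|S_c|/2+1$, that are joined by no edge of the group. If the smaller set has size $j$, there are at most $2n^{2j}$ such pairs, and $G$ has at least $jK/5$ edges between $A$ and $B$. So the failure probability is at most $\sum_{j\ge1}2n^{2j}e^{-\Omega(j\ell^2)}$, which proves the claim. One task finds this matching and gives it colour $c$.

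\emph{The other colours.} There are $D=K-s$ other colours, and none of them is yet used at any vertex of $S$. For $v\in S$, let $f(v)$ be $D$ minus the number of uncoloured edges at $v$. The vertex $v$ sees all $s$ special colours, or all but one if it was skipped. Hence $f(v)\ge0$, and $f(v)\ge1$ unless $v$ was skipped. Therefore
\[
D\le|S|-s\le\sum_{v\in S}f(v)\le K|S|-2|E(S)|<(1+\eps)K .
\]
Since $|S|$ is odd, $\sum_vf(v)\equiv D\pmod2$. So $t=\sum_vf(v)-D$ is even and $0\le t<2\eps K$.

Choose $t$ vertices with $f(v)\ge1$ and join them in pairs by new edges. Then add one new vertex, and join it to each $v\in S$ by as many edges as $v$ needs to reach degree $D$. Together with the uncoloured edges of $S$, this gives a $D$-regular graph on $|S|+1$ vertices. Each old vertex has at least $\Delta-2\eps K$ distinct neighbours, and the new vertex has at least $|S|-s-t$. So Lemma~\ref{lem:dense} applies.

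These hosts have $O(m)$ edges in total. Split them by Theorem~\ref{thm:split}, and factorize every part by Theorem~\ref{thm:factor}, with $Y=Y_i$. Assign the $D$ resulting matchings to the $D$ colours, and discard the new edges.
\end{proof}

\subsection{MapReduce implementation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find the tight sets by Lemma~\ref{lem:tight}, and let $G'$ be obtained from $G$ by deleting the edges inside them. Deleting edges cannot make a set tight, and the former tight sets now contain no edges. So $G'$ has no tight sets with respect to $K$. Colour $G'$ by Lemma~\ref{lem:notight}, and extend the colouring by Lemma~\ref{lem:extend}.

The algorithm performs a constant number of sorts and broadcasts, and runs a constant number of task families. Each task takes polynomial time and $\tO(n)$ space, and each family communicates $\tO(m+n)$ words.
\end{proof}

\appendix

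\section{Auxiliary Results}
\label{app:aux}

\begin{theorem}[Edmonds~\cite{E65}; Edmonds and Johnson~\cite{EJ70}; see {\cite[Chapters 25, 33 and 36]{S03}}]
\label{thm:edmonds}
Consider a graph that may have parallel edges and stubs.
\begin{enumerate}
\item[(a)] Suppose that $x\ge0$, that $\deg(x)=\one$, and that $x(\delta(S))\ge1$ for every set $S$ of odd size. Then $x$ is a convex combination of perfect matchings.
\item[(b)] Suppose that $x$ has entries in $[0,1]$, that $g=\deg(x)$ is integral, and that
\[
x(\delta(S)\setminus J)+\sum_{e\in J}(1-x_e)\ge1
\]
for all $S\subseteq V$ and $J\subseteq\delta(S)$ with $g(S)+|J|$ odd. Then some set of edges has degree vector $g$.
\end{enumerate}
\end{theorem}

Minimum-weight perfect matchings can be found in polynomial time and linear space. Stubs are handled by taking two copies of the graph and joining corresponding stubs. For graphs of polylogarithmic degree, Tutte's reduction to matching finds the set in (b) in polynomial time and $\tO(n)$ space~\cite{S03}. The next lemma is the standard greedy form of approximate Carath\'eodory decomposition.

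\begin{lemma}
\label{lem:draw}
Let $x$ be a convex combination of perfect matchings. Suppose that its support has size $\tO(n)$ and that its entries have a common denominator of $O(\ell)$ bits. Then a matching can be drawn from $x$ in polynomial time and $\tO(n)$ space.
\end{lemma}
\begin{proof}
Let $z_0=0$. For $i\ge1$, let $M_i$ minimize $\ip{z_{i-1}}{M}$ over the perfect matchings $M$ in the support of $x$, and let $z_i=z_{i-1}+M_i-x$. Since $\ip{z_{i-1}}{M_i-x}\le0$, we have $\norm{z_i}_2^2\le i\cdot\tO(n)$. So the average of the first $n^{22}$ matchings is within $n^{-10}$ of $x$. Choose a uniform index $i\le n^{22}$ and output $M_i$. Only the current vector $z_i$ needs to be stored.
\end{proof}

\begin{theorem}[R\"acke~\cite{R08}]
\label{thm:racke}
Every connected undirected network on $O(n)$ nodes has a linear map that sends each demand vector with sum zero to a flow meeting it, with congestion $O(\log n)$ times the optimum.
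\end{theorem}

The map is linear because R\"acke's routing is a convex combination of routings in trees, and the net flow in a tree depends linearly on the demands at the nodes.

\begin{theorem}[Matrix Chernoff bound, Tropp~\cite{T12}]
\label{thm:chernoff}
Let $X$ be a sum of independent positive semidefinite matrices $X_i$ of order $O(n)$. Suppose that $X_i\preceq rA$ for a fixed positive semidefinite matrix $A$, and let $0<\alpha<1$. Each of the following fails with probability at most $O(n)\exp(-\alpha^2\mu/(3r))$.
\begin{enumerate}
\item[(a)] If $\E X\preceq\mu A$, then $X\preceq(1+\alpha)\mu A$.
\item[(b)] If $\E X\succeq\mu A$, then $X\succeq(1-\alpha)\mu A$.
\end{enumerate}
Consequently, if $\norm{X_i}\le b$ for all $i$, then w.h.p.\ $X\succeq\frac12\E X-O(b\ell)I$.
\end{theorem}

For the last statement, add $C\ell$ constant summands $bI$, and apply (b) with $A=\E X+C\ell bI$, $\mu=1$, $r=1/(C\ell)$ and $\alpha=1/2$.

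\begin{theorem}[Hanson--Wright inequality, see~\cite{RV13}]
\label{thm:hw}
Let $\tau$ be a vector of independent uniform signs, and let $Z$ be a fixed matrix. Then w.h.p.\ $|\tau^\top Z\tau-\operatorname{tr}Z|=O(\ell\,\norm Z_F)$.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{ABBCSZ25} S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon and T.~Zhang. Vizing's theorem in near-linear time. In \emph{STOC}, 2025. arXiv:2410.05240.

\bibitem{ACK19} S.~Assadi, Y.~Chen and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. In \emph{SODA}, 2019.

\bibitem{BKS13} P.~Beame, P.~Koutris and D.~Suciu. Communication steps for parallel query processing. In \emph{PODS}, 2013.

\bibitem{BDHKS19} S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, M.~Knittel and H.~Saleh. Streaming and massively parallel algorithms for edge coloring. In \emph{ESA}, 2019.

\bibitem{B22} A.~Bernshteyn. A fast distributed algorithm for $(\Delta+1)$-edge-coloring. \emph{Journal of Combinatorial Theory, Series B}, 152, 2022.

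\bibitem{CFGUZ19} Y.-J.~Chang, M.~Fischer, M.~Ghaffari, J.~Uitto and Y.~Zheng. The complexity of $(\Delta+1)$ coloring in congested clique, massively parallel computation, and centralized local computation. In \emph{PODC}, 2019.

\bibitem{C89} G.~Cybenko. Dynamic load balancing for distributed memory multiprocessors. \emph{Journal of Parallel and Distributed Computing}, 7(2), 1989.

\bibitem{E65} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. \emph{Journal of Research of the National Bureau of Standards}, 69B, 1965.

\bibitem{EJ70} J.~Edmonds and E.~L.~Johnson. Matching: a well-solved class of integer linear programs. In \emph{Combinatorial Structures and Their Applications}, 1970.

\bibitem{EK26} M.~Elkin and A.~Khuzman. Efficient parallel $(\Delta+1)$-edge-coloring. arXiv:2601.13822, 2026.

\bibitem{FJ20} A.~Ferber and V.~Jain. $1$-factorizations of pseudorandom graphs. \emph{Random Structures \& Algorithms}, 57(2), 2020. arXiv:1803.10361.

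\bibitem{FM26} J.~T.~Fineman and S.~A.~Mohammadi. More efficient parallel $(\Delta+1)$-edge coloring. arXiv:2609.35693, 2026.

\bibitem{GHY26} J.~Giliberti, M.~Hajiaghayi and C.~Yun. Parallel edge coloring in square-root depth. arXiv:2611.38343, 2026.

\bibitem{GKK10} A.~Goel, M.~Kapralov and S.~Khanna. Perfect matchings via uniform sampling in regular bipartite graphs. \emph{ACM Transactions on Algorithms}, 6(2), 2010.

\bibitem{GSZ11} M.~T.~Goodrich, N.~Sitchinava and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. In \emph{ISAAC}, 2011.

\bibitem{HLL18} N.~J.~A.~Harvey, C.~Liaw and P.~Liu. Greedy and local ratio algorithms in the MapReduce model. In \emph{SPAA}, 2018.

\bibitem{H81} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM Journal on Computing}, 10(4), 1981.

\bibitem{KS87} H.~J.~Karloff and D.~B.~Shmoys. Efficient parallel algorithms for edge coloring problems. \emph{Journal of Algorithms}, 8(1), 1987.

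\bibitem{KSV10} H.~Karloff, S.~Suri and S.~Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.

\bibitem{MG92} J.~Misra and D.~Gries. A constructive proof of Vizing's theorem. \emph{Information Processing Letters}, 41(3), 1992.

\bibitem{PR97} L.~Perkovi\'c and B.~Reed. Edge coloring regular graphs of high degree. \emph{Discrete Mathematics}, 165/166, 1997.

\bibitem{R08} H.~R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. In \emph{STOC}, 2008.

\bibitem{RV13} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electronic Communications in Probability}, 18, 2013.

\bibitem{S03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SS11} D.~A.~Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM Journal on Computing}, 40(6), 2011.

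\bibitem{T12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12(4), 2012.

\bibitem{V64} V.~G.~Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskretnyi Analiz}, 3, 1964.

\end{thebibliography}

\end{document}
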